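\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ak}{\mathcal{A}_k}
\newcommand{\Dk}{\mathcal{D}_k}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Identity Testing of Structured Distributions\\ in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a known and $q$ an unknown distribution on $\R^d$. We consider the task of deciding from samples whether $q=p$ or some partition of $\R^d$ into $k$ boxes exhibits an $L_1$ discrepancy of $\eps$. For $d=1$, Diakonikolas, Kane and Nikishkin showed that the sample complexity is $\Theta(\sqrt{k}/\eps^2)$. We prove that it is $\Theta(\sqrt{k\log^{d-1}k}/\eps^2)$ in every fixed dimension, with no assumption on $p$ or $q$. The same bound is tight for $L_1$ identity testing of $d$-dimensional $k$-histograms. This improves the bound $O(\sqrt{k}\log^{2.5d}(k/\eps)/\eps^2)$ of Diakonikolas, Kane and Peebles, and corrects the exponent in their lower bound.
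\end{abstract}

\section{Introduction}

How much data does it take to check a multivariate model, if the only errors that matter are those visible on some partition into $k$ boxes? If the partition is given, the answer is $\Theta(\sqrt{k}/\eps^2)$ samples, as for any domain of size $k$~\cite{Pan08,VV14}. The main theorem of Diakonikolas, Kane and Nikishkin~\cite{DKN15a} says that on the line it costs only a constant factor more not to know the partition. The corresponding metric, the $\Ak$-distance, yields $L_1$ testers for many shape restricted families.

In higher dimensions the boxes have unknown aspect ratios, and a logarithmic overhead is unavoidable~\cite{DKP19}. Its size has remained open, even in the plane. There is also a second difficulty. On the line, a monotone change of variable makes $p$ uniform. In $\R^d$ there is in general no such map that preserves boxes, so one might expect some reference distributions to be much harder than the uniform one.

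We show that this does not happen. {\em In every fixed dimension $d$, identity to an arbitrary distribution can be tested in $\Ak$-distance with $O(\sqrt{k\log^{d-1}k}/\eps^2)$ samples, and the uniform distribution already requires this many.} Table~\ref{tab} compares this with earlier bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
\bf Problem in $\R^d$ & \bf This paper & \bf Previous upper bound\\ \hline\hline
$\Ak$-distance, arbitrary $p,q$ & $\Theta(\sqrt{k}\log^{(d-1)/2}(k)/\eps^2)$ & $\tO(k^{6/7})/\mathrm{poly}(\eps)$ \cite{DKL24}\\ \hline
$L_1$, $k$-histograms & $\Theta(\sqrt{k}\log^{(d-1)/2}(k)/\eps^2)$ & $O(\sqrt{k}\log^{2.5d}(k/\eps)/\eps^2)$ \cite{DKP19}\\ \hline
\end{tabular}
\caption{Sample complexity of identity testing for fixed $d\ge2$. The tester of~\cite{DKL24} solves the harder problem in which $p$ is unknown too.}
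\label{tab}
\end{table}

\subsection{Related and Prior Work}

\noindent{\bf Testing Structured Distributions.}
The univariate theory of~\cite{DKN15a} was extended to two unknown distributions in~\cite{DKN15b}. Diakonikolas, Kane and Liu~\cite{DKL24} treated two unknown distributions on $\R^d$, using results of Erd\H{o}s--Szekeres type. Bun, Desai and Ferreira Pinto~\cite{BDF26} study identity testing against general classes of distinguishers, and rely on~\cite{DKL24} for unions of boxes.

\smallskip
\noindent{\bf Kernel Tests and Incidence Geometry.}
Our statistic is a kernel $U$-statistic with a tuned spectrum, in the spirit of~\cite{BLY21,HSL23}. The exponent $2/3$ that governs it is the one found by Valiant and Valiant~\cite{VV14}. Partitioning point--box incidences into bicliques by dyadic intervals is standard in range searching; see~\cite{CY25}. Chan and Har-Peled~\cite{CH23} obtained the exponent $d-1$ for the number of incidences when a biclique is forbidden. Our structural lemma concerns a different quantity and allows arbitrary weighted configurations. One step of its proof is modelled on random nets and shallow cuttings~\cite{HW87,Mat92}.

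\smallskip
\noindent{\bf Comparison with Prior Work.}
The closest work is that of Diakonikolas, Kane and Peebles~\cite{DKP19} on histograms. Their dyadic coverings can also be used for the $\Ak$-distance, with a similar polylogarithmic loss. We borrow their device of halving a set at the median value of $p$, and their hard instances. From~\cite{DKN15a} we borrow the idea of looking only at regions where $q$ has less mass than $p$.

The lower bound in~\cite{DKP19} is stated as $(\sqrt{k}/\eps^2)\cdot\Omega(\log(k)/d)^{d-1}$. This exceeds our upper bound, so it cannot hold as stated. Their construction saves a factor $\log^{d-1}k$ in a $\chi^2$-divergence that is {\em quadratic} in the sample size, and so gives the square root of that factor. We carry out this calculation in Appendix~\ref{app:lb}. Section~\ref{sec:tech} gives a short check of the exponent that does not use our structural lemma.

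\section{Our Results and Techniques}

\subsection{Basic Definitions}

Fix $d\ge2$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\lesssim$ depend only on $d$, and $\log$ is to base $2$. A {\em box} is a product of $d$ intervals of any type. For Borel distributions on $\R^d$, which include those on $[n]^d$, put
\[
\|p-q\|_{\Ak}=\sup\sum_i|p(R_i)-q(R_i)|,
\]
where the supremum is over partitions of $\R^d$ into at most $k$ boxes $R_i$. For $d=1$ this is the definition of~\cite{DKN15a}. We write $\|p-q\|_{\Dk}$ for the variant used in~\cite{DKL24}, in which the boxes are disjoint but need not cover $\R^d$. A {\em $k$-histogram} is a density on $[0,1]^d$ that is constant on each part of some partition into at most $k$ boxes.

\smallskip
\noindent{\bf Slices.}
Given a finite measure on $\R$ and an integer $M$, the quantiles of orders $j/M$ and the open intervals between them cut $\R$ into at most $2M+1$ {\em $M$-slices}. Each slice is a single point or carries at most a $1/M$ fraction of the mass. Once every axis is sliced, a {\em grid box} is a box whose sides are unions of slices. Let $R^\circ$ be the largest grid box inside a box $R$. Each side of $R^\circ$ differs from that of $R$ within at most two non-singleton slices.

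\smallskip
\noindent{\bf Weighted graphs.}
Let $X,Y$ be finite sets with positive weights $\mu,\nu$, and let $E\subseteq X\times Y$. The {\em area} of $E$ is $|E|=(\mu\times\nu)(E)$. The {\em degree} of a vertex is the total weight of its neighbours. A {\em block} is a product set $B=X_B\times Y_B$. The {\em cost} of $E$ is
\[
\Psi(E)=\min\Big\{\sum_{B\in\cB}|B|^{2/3}:\ \cB\text{ is a partition of $E$ into blocks}\Big\}.
\]
Cost is subadditive over disjoint unions. By H\"older's inequality, any family of blocks satisfies
\begin{equation}\label{eq:holder}
\sum_B|B|^{2/3}\le\Big(\sum_B\mu(X_B)\cdot\sum_B\nu(Y_B)\cdot\sum_B|B|\Big)^{1/3}.
\end{equation}

\subsection{Our Results}

Throughout, $k\ge2$ and $0<\eps\le1$. A tester knows $p$, receives independent samples from $q$, and must be correct with probability at least $2/3$.

\begin{theorem}[Main]\label{thm:main}
For every distribution $p$ on $\R^d$ there is a tester that distinguishes $q=p$ from $\|p-q\|_{\Ak}\ge\eps$ using $O(\sqrt{k\log^{d-1}k}/\eps^2)$ samples. If $p$ is uniform on $[0,1]^d$, then $\Omega(\sqrt{k\log^{d-1}k}/\eps^2)$ samples are necessary.
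\end{theorem}

The common refinement of two partitions into $k$ boxes can have $\Omega(k^2)$ parts, so the next result is not a formal consequence of Theorem~\ref{thm:main}. It follows from a small change to the tester.

\begin{theorem}\label{thm:hist}
Let $p$ be any density on $[0,1]^d$, and let $q$ be promised to be a $k$-histogram. Then $O(\sqrt{k\log^{d-1}k}/\eps^2)$ samples suffice to distinguish $q=p$ from $\|p-q\|_1\ge\eps$. This is optimal when $p$ is uniform.
\end{theorem}

In the plane, $k$ disjoint boxes extend to a partition into $O(k)$ boxes, so Theorem~\ref{thm:main} also settles the $\Dk$-distance. For $d\ge3$ we get one extra term.

\begin{theorem}\label{thm:disj}
For every $p$ on $\R^d$, one can distinguish $q=p$ from $\|p-q\|_{\Dk}\ge\eps$ with
$O(\sqrt{k\log^{d-1}k}/\eps^2+\sqrt{k}\log^d(k)/\eps)$ samples. This is optimal in the worst case whenever $\eps\le\log^{-(d+1)/2}k$.
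\end{theorem}

\subsection{Our Techniques}\label{sec:tech}

A {\em dictionary} is a finite list of measurable sets $P$, possibly overlapping, with weights $w_P>0$. Its {\em size} is $\sum_Pw_P^2$. The {\em price} of a subfamily $\cS$ is $\sum_{P\in\cS}p(P)/w_P$. The following primitive, proved in Appendix~\ref{app:prim}, examines all cheap disjoint subfamilies with one statistic.

\begin{theorem}\label{thm:dict}
Given $p$, a dictionary of size at most $N$ (where $N\ge1$) and $0<\eta\le1$, there is a test with $O(\sqrt{N}/\eta^2)$ samples that behaves as follows with probability at least $0.9$. It accepts if $q=p$. It rejects if some pairwise disjoint subfamily $\cS$ of price at most $60$ has $\sum_{P\in\cS}(p(P)-q(P))\ge\eta$.
\end{theorem}

Suppose that $p$ is uniform and $\eps$ is constant. Take all dyadic boxes of volume at least $c_0/k$, with unit weights, for a small constant $c_0$. There are $O(k\log^{d-1}k)$ of them. Any box of volume at least $\eps/(20k)$ can be tiled, up to an $\eps/20$ fraction, by dyadic boxes whose sides are proportional to its own. Smaller boxes can be ignored. So Theorem~\ref{thm:dict} already gives the exponent $(d-1)/2$ in this case.

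For general $p$ the dictionary has to adapt to $p$. By duality, it is enough to serve one distribution over boxes at a time. This leads to our main technical result.

\begin{lemma}[Structural Lemma]\label{lem:struct}
Let $E$ be the incidence graph between weighted points $X$ and weighted boxes $Y$ in $\R^d$. If $\mu(X)$, $\nu(Y)$ and $|E|$ are all at most $k$, then $\Psi(E)\lesssim k\log^{(d-1)/3}k$.
\end{lemma}

A range tree cuts each box into about $A=\log^{d-1}k$ pieces and puts each point in about $S=\log^{d-1}k$ pieces. Through~\eqref{eq:holder} this gives $k(AS)^{1/3}$, which has twice the desired exponent. The first step is to show that $A$ and $S$ cannot both be large: otherwise, walking from piece to piece would reveal a vertex of very large degree. This gives the right exponent, but loses powers of $\log\log k$.

The second step removes that loss. We localize to subproblems with $h$ dyadic scales in which one coordinate is constrained on one side only. There the Erd\H{o}s--Szekeres theorem saves a power of $h$. The saving absorbs all powers of $\log h$ and makes the sum over $h$ converge.

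\section{Testing Identity under the $\Ak$-norm}

\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} Test-Identity-$\Ak(p,q,\eps)$
\begin{enumerate}
\item Cut each axis into $M$-slices for the corresponding marginal of $p$, with $M=\lceil40dk/\eps\rceil$.
\item Draw a dictionary for this grid from the distribution given by Lemma~\ref{lem:dict}.
\item Run the test of Theorem~\ref{thm:dict} with $\eta=\eps/20$, and return its answer.
\end{enumerate}}}

\begin{lemma}\label{lem:dict}
There is a random dictionary of size at most $N=O(k\log^{d-1}k)$, consisting of unions of grid cells, with the following property. Up to $p$-null cells, each grid box $R$ is the disjoint union of a subfamily $\cS_R$ whose expected price is at most $2(p(R)+1/k)$.
\end{lemma}

\begin{proof}
Put $\rho(R)=p(R)+1/k$, and let $\lambda$ be a strictly positive probability vector on the grid boxes. Apply Lemma~\ref{lem:struct} to the non-null cells, weighted by $kp$, and the grid boxes, weighted by $\nu(R)=\lambda_R/\rho(R)$. Writing $a_B=p(X_B)\nu(Y_B)$, we get a partition into blocks with $\sum_Ba_B^{2/3}\le N^{1/3}$.

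Give the set $X_B$ the weight $w_B=(Na_B)^{1/3}$, and let $\cS_R=\{X_B:R\in Y_B\}$. This dictionary has size at most $N$, and
\begin{equation}\label{eq:avg}
\sum_R\lambda_R\frac{\mathrm{price}(\cS_R)}{\rho(R)}=\sum_B\frac{a_B}{w_B}\le1 .
\end{equation}
Suppose that no convex combination of the resulting vectors $(\mathrm{price}(\cS_R)/\rho(R))_R$ has all entries below $2$. By separation, some probability vector has inner product at least $2$ with each of them. Mixing it with the uniform vector in proportions $0.9$ and $0.1$ contradicts~\eqref{eq:avg}.
\end{proof}

\begin{proposition}\label{prop:alg}
The algorithm uses $O(\sqrt{k\log^{d-1}k}/\eps^2)$ samples and distinguishes $q=p$ from $\|p-q\|_{\Ak}\ge\eps$ with probability at least $2/3$.
\end{proposition}

\begin{proof}
The sample bound and completeness follow from Theorem~\ref{thm:dict}. For soundness, Markov's inequality gives:
\begin{equation}\label{eq:price}
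\text{any fixed $2k$ or fewer disjoint grid boxes have total price $\le60$ with probability $\ge0.9$.}
\end{equation}
Take a partition with discrepancy at least $0.9\eps$. Since $p$ and $q$ have equal total mass, the boxes with $p(R_i)>q(R_i)$ account for half of it. Passing to the boxes $R_i^\circ$ removes $p$-mass at most $2dk/M\le\eps/20$, and removing $q$-mass only increases $p-q$. So the union of the corresponding families $\cS_{R_i^\circ}$ has $\sum(p(P)-q(P))\ge0.4\eps$. The test therefore rejects with probability at least $0.9^2$.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:main}, given Lemma~\ref{lem:struct}. We prove that lemma first in a special case and then in general. Both parts use a crude bound that suffices for fairly dense graphs.

\begin{lemma}\label{lem:crude}
Suppose that $\mu(X)\le m$ and $\nu(Y)\le n$.
\begin{enumerate}
\item[(i)] For real keys $a(x),b(y)$, the graph $\{a(x)<b(y)\}$ has a partition into blocks arranged in layers $t=0,1,\dots$. The blocks of layer $t$ are vertex-disjoint and have total area at most $2^{-t}mn$. Each side of a block consists of the vertices with keys in an interval.
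\item[(ii)] If $E$ is a point--box incidence graph in dimension $O(1)$ and $|E|\le e\le mn$, then
$\Psi(E)\lesssim(mne)^{1/3}\log^{O(1)}(2mn/e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta$ be a $\mu$-median of $a$. Output the block $\{a\le\theta\}\times\{b>\theta\}$, and recurse on $\{a<\theta\}\times\{b\le\theta\}$ and $\{a>\theta\}\times\{b>\theta\}$.

(ii) The graph is an intersection of $D=O(1)$ graphs as in (i). For each vector of layers $(t_1,\dots,t_D)$, the intersections of blocks from those layers are vertex-disjoint and have total area at most $\min(e,2^{-\max t_i}mn)$. By~\eqref{eq:holder}, the cost is at most $\sum_{t\ge0}(t+1)^D(mn\min(e,2^{-t}mn))^{1/3}$.
\end{proof}

\subsection{Proof of Structural Lemma: Windowed Case}

We order binary strings of equal length as integers. We write $|v|$ for the length of $v$, $v\preceq x$ if $v$ is a prefix of $x$, and $\lcp(x,y)$ for the length of the longest common prefix. For a power of two $g$, a {\em window} of length $g$ is an integer interval $[ag,(a+1)g)$ with $a$ a nonnegative integer.

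\begin{proposition}\label{prop:win}
Let $h=h_1\ge\dots\ge h_d$ be powers of two. Let each vertex of $X$ and $Y$ carry a $d$-tuple of $h$-bit strings, and let each $y\in Y$ also carry windows $W_i(y)\subseteq[0,h)$ of lengths $h_i$. Define
\[
E=\{(x,y):\ x_i<y_i\text{ and }\lcp(x_i,y_i)\in W_i(y)\text{ for all }i\}.
\]
If every $y$ has degree at most $1$, then $\Psi(E)\lesssim(\mu(X)\nu(Y)^2h^{d-1-c})^{1/3}$, where $c=1/(5d)$.
\end{proposition}

Note that the only condition on the first coordinate is $x_1<y_1$. In this subsection $\tO$ hides powers of $\log(2h)$. Both sides of the claim scale in the same way with $\nu$, so we assume $\mu(X)=\nu(Y)=m$. Then $|E|\le m$, the goal is $\Psi(E)\lesssim mh^{(d-1-c)/3}$, and edge sets of cost $O(m)$ may be discarded. Put $\alpha=(2h)^{-3d}$.

For a tuple $v=(v_1,\dots,v_d)$ of strings shorter than $h$, the {\em atom} $v$ is the block with sides
\[
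X_v=\{x: v_i0\preceq x_i\text{ for all }i\},\qquad
Y_v=\{y: v_i1\preceq y_i\text{ and }|v_i|\in W_i(y)\text{ for all }i\}.
\]
Its windows are the windows of lengths $h_i$ that contain $|v_i|$. The atoms partition $E$, and each vertex lies in at most $h^d$ of them.

The vertices of $X$ with degree above $1/\alpha$ have total weight at most $\alpha m$. Restricting the atoms to them and using~\eqref{eq:holder}, we see that their edges cost at most $(h^{2d}\alpha m^3)^{1/3}\le m$. Delete these vertices. From now on, all degrees are at most $1/\alpha$.

An atom is {\em solid} if both its sides have weight at least $\alpha$. A {\em strip} is the union of all atoms with given $v_2,\dots,v_d$. Each vertex meets at most $h^{d-1}$ strips. The next lemma shows that this bound cannot be attained on both sides at once.

\begin{lemma}\label{lem:classes}
The solid atoms can be divided into $\tO(1)$ classes with the following property. For each class there are $A,S$ with $AS\le(2h)^{d-1}$ such that its atoms through any $y$ lie in at most $A$ strips, and its atoms through any $x$ lie in at most $S$ strips.
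\end{lemma}

\begin{proof}
A {\em pattern} is a pair $\sigma,\tau\in\{-1,0,1\}^d$ such that $\sigma_i=\tau_i$ for all $i\ge2$, and $\sigma_i=1$ for some $i\ge2$. Fix a pattern. For atoms $v,v'$ with the same windows, call $v\to v'$
\begin{itemize}
\item a {\em $Y$-step} if $Y_v\cap Y_{v'}\ne\emptyset$ and $\operatorname{sign}(|v_i'|-|v_i|)=\sigma_i$ for all $i$;
\item an {\em $X$-step} if $X_v\cap X_{v'}\ne\emptyset$ and $\operatorname{sign}(|v_i'|-|v_i|)=\tau_i$ for all $i$.
\end{itemize}
In a $Y$-step, $v_i1$ and $v_i'1$ are prefixes of a common string. So $v_i1\preceq v_i'$, $v_i=v_i'$ or $v_i'1\preceq v_i$, according as the sign is $1$, $0$ or $-1$. The same holds for an $X$-step with the bit $0$ in place of $1$.

Let $V_0$ be the set of solid atoms. Let $V_{t+1}$ consist of the atoms of $V_t$ that have steps of both kinds into $V_t$. We claim that $V_T=\emptyset$ for $T=\lceil2\log(1/\alpha)\rceil+3$.

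Suppose that $v^0\in V_T$. Repeatedly choosing one step of each kind gives a binary tree of walks $v^0\to\dots\to v^T$ through solid atoms, indexed by the words in $\{X,Y\}^T$. Consider two walks that branch at $v^t$, and a coordinate $i\ge2$ with $\sigma_i=1$. One walk ends in an extension of $v_i^t0$ and the other in an extension of $v_i^t1$. Hence the final atoms are pairwise vertex-disjoint.

{\em Case $\sigma_1\le\tau_1$.} Fix $y\in Y_{v^0}$. Take a word that starts with $X$ and ends with $Y$, and any $x\in X_{v^T}$. We check that $(x,y)\in E$. Consider a coordinate with $\sigma_i=\tau_i$.
\begin{itemize}
\item If the sign is $0$, then $v_i^00\preceq x_i$ and $v_i^01\preceq y_i$.
\item If it is $1$, then $v_i^00\preceq v_i^1\preceq v_i^T\preceq x_i$ and $v_i^01\preceq y_i$.
\item If it is $-1$, then $v_i^T0\preceq x_i$ and $v_i^T1\preceq v_i^{T-1}\preceq v_i^0\preceq y_i$.
\end{itemize}
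In each case $x_i<y_i$, and $\lcp(x_i,y_i)\in\{|v_i^0|,|v_i^T|\}\subseteq W_i(y)$. It remains to treat coordinate $1$ when $\sigma_1<\tau_1$, so that $\sigma_1\le0\le\tau_1$. Let $\theta^t$ be the least $h$-bit string with prefix $v_1^t1$. Neither kind of step increases $\theta^t$, so $x_1<\theta^T\le\theta^0\le y_1$. Thus $y$ has degree at least $2^{T-2}\alpha>1/\alpha$, a contradiction.

{\em Case $\sigma_1>\tau_1$.} Now $\theta^t$ never decreases. Use the words that start with $Y$ and end with $X$. The same check shows that a fixed $x\in X_{v^0}$ is adjacent to all of every $Y_{v^T}$, again a contradiction. This proves the claim.

Split each $V_t\setminus V_{t+1}$ in two according to the kind of step that is missing. We get $2T$ groups, none of which contains steps of both kinds. The classes are the common refinement of these groupings over the at most $9^d$ patterns.

Fix a class, vertices $x$ and $y$, and a choice of windows. Let $U$ be the set of vectors $(|v_2|,\dots,|v_d|)$ for the atoms of the class through $y$. Let $U'$ be the same set for the atoms of the class through $x$ that have the chosen windows. The map $(a,b)\mapsto a-b$ is injective on $U\times U'$. Otherwise $a'-a=b'-b\ne0$, and after swapping the two pairs if necessary this vector has a positive entry. The class would then contain steps of both kinds for one pattern.

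Hence $|U||U'|\le\prod_{i\ge2}2h_i$. There are $\prod_{i\ge2}(h/h_i)$ choices of windows, and a strip through a given vertex is determined by its vector of lengths. Maximizing over $x$ and $y$ finishes the proof.
\end{proof}

We next show how to save a power of $h$. Let $\cB$ be a family of disjoint blocks in $E$. Assume that all their sides have weight at least $\alpha$ and are cut out by boxes, where the windows of $y$ count as extra coordinates. Call $I\subseteq[d]$ {\em $\kappa$-usable} if there are sets $X_B\subseteq Z_B\subseteq X$, for $B\in\cB$, such that:
\begin{enumerate}
\item[(a)] every $z\in Z_B$ with $z_i\le\max_{x\in X_B}x_i$ for all $i\in I$ is adjacent to all of $Y_B$;
\item[(b)] for each $x$, the sets $Z_B$ with $x\in X_B$ form at most $\kappa$ chains under inclusion.
\end{enumerate}

\begin{lemma}\label{lem:save}
Suppose that for every $J\subseteq[d]$, either $J$ or its complement contains a $\kappa$-usable set. Then for every integer $2\le M\le2h$,
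\[
\Psi\Big(\bigcup\cB\Big)\le\tO(1)\cdot\Big[\Big(M^d\kappa m^2\sum_B\nu(Y_B)\Big)^{1/3}+M^{-2/3}\sum_B|B|^{2/3}\Big].
\]
The same holds with $X$ and $Y$ exchanged and the order on strings reversed.
\end{lemma}

\begin{proof}
Beyond the stated hypotheses, we use only that $\mu(X),\nu(Y),|E|\le m$ and that degrees are at most $1/\alpha$. So the second assertion follows by symmetry.

For each $B$, cut every axis into $M$-slices for the weights on $X_B$. This divides $X_B$ into $O(M^d)$ {\em parts}. Let $P^-$ and $P^+$ be the coordinatewise minimum and maximum of a part $P$. For usable $I$, put
\[
D_{B,I}(u)=\{z\in Z_B: z_i\le u_i\text{ for all }i\in I\}.
\]
The set $D_{B,I}(P^+)$ contains $P$, and by (a) it has weight at most $1/\alpha$. Call $P$ {\em tiny} if $\mu(P)<M^{-d-1}\mu(X_B)$. Call any other part {\em good} if $\mu(D_{B,I}(P^+))\le2\mu(D_{B,I}(P^-))$ for some usable $I$, and {\em bad} otherwise.

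{\em Bad parts have little weight.} Take a maximal family of bad parts of $X_B$, no two of which share a non-singleton slice, and let $r$ be its size. Any sequence of $r$ numbers has a weakly monotone subsequence of length at least $\sqrt r$~\cite{ES35}. Applying this to the slice indices in each coordinate gives a sequence $P_1,P_2,\dots$ of length at least $r^{1/2^d}$ that is monotone in every coordinate. After reversing it if necessary, it is nondecreasing on a usable set $I$. Then $P_t^+\le P_{t+1}^-$ on $I$, so
\[
\mu(D_{B,I}(P_{t+1}^+))>2\mu(D_{B,I}(P_{t+1}^-))\ge2\mu(D_{B,I}(P_t^+)).
\]
The weights $\mu(D_{B,I}(P_t^+))$ lie between $\alpha M^{-d-1}$ and $1/\alpha$, so $r=\tO(1)$. A bad part has $P^-\ne P^+$, and hence lies in some non-singleton slice. By maximality, all bad parts are covered by at most $dr$ such slices. So bad and tiny parts together carry an $\tO(1/M)$ fraction of $\mu(X_B)$.

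{\em Good parts fit into light containers.} Group the good parts of all blocks by a witnessing set $I$ and by the power of two $\omega$ with $\omega\le\mu(D_{B,I}(P^-))<2\omega$. There are $\tO(1)$ groups; fix one. For $z\in X$, let $C_z$ be the union of the parts in the group with $z\in D_{B,I}(P^-)$.

By (a), each $x\in C_z$ has common neighbours with $z$ of weight at least $\alpha$. Paths of length two from $z$ have total weight at most $\alpha^{-2}$, so $\mu(C_z)\le\alpha^{-3}$.

If $x\in P$, then $D_{B,I}(P^-)\subseteq D_{B,I}(x)\subseteq D_{B,I}(P^+)$, so $D_{B,I}(x)$ has weight at most $4\omega$. For fixed $x$, these sets form at most $\kappa$ chains by (b). Thus $\mu\{z:x\in C_z\}\le4\kappa\omega$, and
\begin{equation}\label{eq:overlap}
\sum_z\mu(z)\mu(C_z)\le4\kappa\omega m .
\end{equation}

Select each $z$ independently with probability $\min(1,\mu(z)\ln(M)/\omega)$. Assign each part to a selected $z\in D_{B,I}(P^-)$ if there is one; this fails with probability at most $1/M$. By~\eqref{eq:overlap}, the numbers $m_z=\mu(C_z)$ for selected $z$ have expected sum $\tO(\kappa m)$.

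For a selected $z$, consider the pairs $(P,y)$ where $P$ is a part of some $X_B$ assigned to $z$ and $y\in Y_B$. Give such a pair the weight $\nu(y)$ and join it to the points of $P\subseteq C_z$. This is a point--box incidence graph. The sets $P\times Y_B$ are disjoint, so no nonempty block of this graph uses the same $y$ twice. Its blocks therefore give blocks in $E$ of the same area.

Let $n_z$ be the total weight of the pairs and $e_z$ the area of this graph. Since $e_z\ge\alpha M^{-d-1}n_z$ and $m_z\le\alpha^{-3}$, Lemma~\ref{lem:crude}(ii) bounds its cost by $\tO((m_zn_ze_z)^{1/3})$. We have $\sum n_z\lesssim M^d\sum_B\nu(Y_B)$ and $\sum e_z\le m$. The inequalities of H\"older and Jensen now bound the expected total cost by the first term in the lemma.

Finally, for each $B$, the union of its tiny, bad and unassigned parts, times $Y_B$, is a single block of expected area $\tO(|B|/M)$. These blocks give the second term. Some outcome of the selection is at least as good as the expectation.
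\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:win}]
On its non-isolated vertices, a strip is the graph $\{x_1<y_1\}$. Its $X$-side lies in the neighbourhood of one $y$, and so has weight at most $1$. Apply Lemma~\ref{lem:crude}(i) to every strip. Over all strips, layer $t$ has area at most $2^{-t}h^{d-1}m$, and by~\eqref{eq:holder} cost at most $2^{-t/3}h^{d-1}m$. Discard the layers $t>3d\log h$.

Each vertex now lies in $O(h^d)$ blocks. So by~\eqref{eq:holder} we may also discard any subfamily of area $O(\alpha h^dm)$. This applies to the blocks with a side lighter than $\alpha$. The non-solid atoms have area at most $2\alpha h^dm$, so it also applies to the blocks at least half covered by them.

Assign each remaining block to a class of Lemma~\ref{lem:classes} that covers a $1/\tO(1)$ fraction of its area. Fix a class and let $\cB$ be its blocks. On either side of $B\in\cB$, a $1/\tO(1)$ fraction of the weight lies on atoms of the class in the strip of $B$. As there are $\tO(1)$ layers,
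\begin{equation}\label{eq:sums}
\sum_B\nu(Y_B)=\tO(Am),\qquad\sum_B\mu(X_B)=\tO(Sm),\qquad\sum_B|B|^{2/3}=\tO(mh^{(d-1)/3}),
\end{equation}
where the last bound uses~\eqref{eq:holder}.

We now find usable sets. Write $h_I=\prod_{i\in I}h_i$ and $H=h_{[d]}$. For a block $B$ in the strip $(v_2,\dots,v_d)$, let $\hat v_i$ be the prefix of $v_i$ whose length is the left endpoint of the window containing $|v_i|$.

{\em The side $X$.} For $I\ne[d]$, let $Z_B$ consist of the $z\in X$ with
\[
\hat v_i\preceq z_i\ \ (i\in I,\ i\ge2),\qquad v_i0\preceq z_i\ \ (i\notin I,\ i\ge2),\qquad z_1\le\max_{x\in X_B}x_1\ \text{ if }1\notin I .
\]
To check (a), let $y\in Y_B$ and $i\in I$ with $i\ge2$. Then $z_i$ is at most an extension of $v_i0$, while $y_i$ extends $v_i1$. So $z_i<y_i$ and $|\hat v_i|\le\lcp(z_i,y_i)\le|v_i|$. The other coordinates are immediate.

For (b), fix $x$. If $1\notin I$, fixing $|\hat v_i|$ for $i\in I$ and $|v_i|$ for the other $i\ge2$ leaves a chain. If $1\in I$, we may also leave one length $|v_i|$ with $i\notin I$ free and still have a chain. In both cases there are at most $h^{d-1}/h_I$ chains.

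Of any two complementary sets, one has $h_I\ge\sqrt H$. If that set is $[d]$, then $[d-1]$ also qualifies, because $H\ge h_d^2$. So Lemma~\ref{lem:save} applies with $\kappa=h^{d-1}/\sqrt H$.

{\em The side $Y$.} For $I\subseteq\{2,\dots,d\}$, let $Z_B$ consist of the $z\in Y$ that have the windows of $B$ and satisfy
\[
\hat v_i\preceq z_i\ \ (i\in I),\qquad v_i1\preceq z_i\ \ (i\notin I,\ i\ge2),\qquad z_1\ge\min_{y\in Y_B}y_1 .
\]
Condition (a), with the order reversed, holds as before. A vertex $y$ determines the windows, so there are at most $\prod_{i\ge2,\,i\notin I}h_i=H/(hh_I)$ chains. Of any two complementary subsets of $\{2,\dots,d\}$, one has $h_I\ge\sqrt{H/h}$. So the exchanged form of the lemma applies with $\kappa'=\sqrt{H/h}$.

Since $\kappa\kappa'=h^{d-3/2}$ and $AS\lesssim h^{d-1}$, we have $\min(A\kappa,S\kappa')\lesssim h^{d-5/4}$. Use the better side with $M=\lceil2h^{1/(8d)}\rceil$. By~\eqref{eq:sums},
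\[
\Psi\Big(\bigcup\cB\Big)\le\tO(m)\big(h^{d-1-1/8}+h^{d-1-1/(4d)}\big)^{1/3}.
\]
There are $\tO(1)$ classes, and $c<1/(4d)\le1/8$. The proposition follows.
\end{proof}

\subsection{Proof of Structural Lemma: General Case}

It suffices to prove that if $\mu(X)=m\le k$, $\nu(Y)=n$, and every box has degree at most $1$, then
\begin{equation}\label{eq:light}
\Psi(E)\lesssim(mn^2\log^{d-1}k)^{1/3}.
\end{equation}
Indeed, in the setting of Lemma~\ref{lem:struct}, group the boxes by the least $s\ge0$ for which their degree is at most $2^s$. Group $s$ has weight at most $2^{1-s}k$. Applying~\eqref{eq:light} with the weights $\mu/2^s$ and scaling back bounds its cost by $O(2^{-s/3}k\log^{(d-1)/3}k)$, which is summable.

\smallskip
\noindent{\bf Rounding.}
Cut each axis into $k^2$-slices and replace each box $R$ by $R^\circ$. The lost edges form $2d$ point--box incidence graphs, each of area at most $mn/k^2$. By Lemma~\ref{lem:crude}(ii) they cost $O((m^2n^2/k^2)^{1/3}\log^{O(1)}k)=O((mn^2)^{1/3})$. Numbering the slices from $1$, we may now assume that coordinates are $L$-bit strings, where $L=O(\log k)$ is a power of two, and that every side of a box is an open interval $(a,b)$ between such strings.

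\smallskip
\noindent{\bf Windows.}
With $r=\lcp(a,b)+1$, the interval $(a,b)$ is the disjoint union of
\[
\{x>a:\lcp(x,a)\ge r\}\quad\text{and}\quad\{x<b:\lcp(x,b)\ge r\}.
\]
This splits $E$ into $2^d$ graphs. Complementing bits exchanges the two forms, so we may assume that all sides have the second form.

The range $[r,L)$ is a disjoint union of windows of distinct lengths. For a vector $\mathbf h=(h_1,\dots,h_d)$ of powers of two, let $E_{\mathbf h}$ consist of the edges for which each $\lcp(x_i,b_i)$ falls in the box's window of length $h_i$ in coordinate $i$. Put $h=\max_ih_i$. We will show that
\begin{equation}\label{eq:scale}
\Psi(E_{\mathbf h})\lesssim(mn^2L^{d-1}h^{-c})^{1/3}.
\end{equation}
At most $(1+\log h)^d$ vectors have maximum $h$, so summing over powers of two $h$ gives~\eqref{eq:light}.

\smallskip
\noindent{\bf Localization.}
A {\em cell of shape} $\gamma\in\{0,\dots,L/h\}^d$ is obtained by fixing the first $h\gamma_i$ bits of each coordinate $i$. Let $Q_\gamma(x)$ be the cell of shape $\gamma$ containing $x$. Call a cell {\em light} if its weight is at most $1$, and {\em heavy} otherwise. The shapes lie on $O((L/h)^{d-1})$ diagonal lines $\{\gamma+t\one\}$. Along each line, the cells containing a given point are nested.

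Consider a box with upper corner $b$ that has an edge in $E_{\mathbf h}$. There is a unique $\gamma$ such that its window of length $h_i$ lies in $[h\gamma_i,h\gamma_i+h)$ for each $i$. Each of its neighbours $x$ in $E_{\mathbf h}$ lies in $Q_\gamma(b)$. Moreover, $Q_{\gamma+\one}(x)$ is contained in the box, and is therefore light. We divide these boxes into groups. For each group, $n'$ denotes its weight and $m'$ the weight of its neighbourhood in $E_{\mathbf h}$.

If $Q_\gamma(b)$ is light, group the box by the coarsest light cell containing $b$ on the line of $\gamma$. Then $m'\le1$, and Lemma~\ref{lem:crude}(ii) with $e=m'n'$ bounds the cost of the group by $O((m'n')^{2/3})=O((m'n'^2)^{1/3})$. A point meets at most one such group per line.

If $Q_\gamma(b)$ is heavy, group the box by this cell. Keep only the $h$ bits of each coordinate that follow those fixed by the cell. After permuting coordinates, the group is an instance of Proposition~\ref{prop:win}, and costs $O((m'n'^2h^{d-1-c})^{1/3})$. A point $x$ meets this group only if $Q_\gamma(x)$ is heavy and $Q_{\gamma+\one}(x)$ is light. This too happens at most once per line.

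Altogether $\sum m'\lesssim(L/h)^{d-1}m$ and $\sum n'\le n$. H\"older's inequality gives~\eqref{eq:scale}, which completes the proof of Lemma~\ref{lem:struct}.\qed

\section{Conclusions and Future Work}

In fixed dimension, the sample complexity of identity testing is now known up to a constant factor, both for the $\Ak$-distance and for histograms. We have not optimized the dependence on $d$ or the running time. For the $\Dk$-distance with $d\ge3$ and $\eps>\log^{-(d+1)/2}k$ our bounds do not match, and we do not know whether the second term of Theorem~\ref{thm:disj} can be removed. The obstacle is that $q$ may concentrate on the portions of a box that the dictionary test discards.

\appendix
\section*{Appendix: Omitted Proofs}

\section{A Useful Primitive: Testing against a Dictionary}\label{app:prim}

For a positive semidefinite (PSD) matrix $K$ on a finite set and a signed measure $\zeta$, write $\|\zeta\|_K^2=\sum_{x,y}K(x,y)\zeta(x)\zeta(y)$.

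\begin{lemma}\label{lem:kernel}
Suppose that $K(x,x)\le\Delta$ for all $x$ and $\E_{x,y\sim p}K(x,y)^2\le N$. Then one can distinguish $q=p$ from $\|q-p\|_K^2\ge\theta$, with probability at least $0.9$, using $O(1+\sqrt N/\theta+\sqrt{\Delta/\theta})$ samples.
\end{lemma}

\begin{proof}
Define $G=\Delta(1-\sqrt{1-K/\Delta})$ entrywise, and let $G^{\circ2}$ be its entrywise square. The power series of $1-\sqrt{1-z}$ has nonnegative coefficients and converges on $[-1,1]$. So $G$ and $G^{\circ2}$ are PSD by the Schur product theorem. Also $|G|\le|K|$ entrywise, and $G^{\circ2}=2\Delta G-\Delta K$.

Put $\zeta=q-p$ and $\xi=\|\zeta\|_G^2$. The last identity gives $\xi\ge\|\zeta\|_K^2/2$ and
\[
V:=\E_{x,y\sim q}G(x,y)^2\le2\|p\|_{G^{\circ2}}^2+2\|\zeta\|_{G^{\circ2}}^2\le2N+4\Delta\xi .
\]
From $s\ge2$ samples, form $Z=\binom s2^{-1}\sum_{i<j}\langle\delta_{x_i}-p,\delta_{x_j}-p\rangle_G$. Then
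\[
Z-\xi=\frac2s\sum_i\langle\delta_{x_i}-q,\zeta\rangle_G+\binom s2^{-1}\sum_{i<j}\langle\delta_{x_i}-q,\delta_{x_j}-q\rangle_G ,
\]
and all the summands are centred and uncorrelated. Those in the second sum have variance at most $V$. Those in the first have variance at most
\[
\E_{x\sim q}\langle\delta_x,\zeta\rangle_G^2=\langle\E\,\delta_x\otimes\delta_x,\ \zeta\otimes\zeta\rangle_{G\otimes G}\le\sqrt V\,\xi ,
\]
by Cauchy--Schwarz. Hence $\operatorname{Var}Z\le4\xi\sqrt V/s+4V/s^2$.

If $s\ge C(\sqrt N/\theta+\sqrt{\Delta/\theta})$ with $C\ge1$, this is $O(\max(\xi,\theta)^2/C)$. We have $\xi=0$ in one case and $\xi\ge\theta/2$ in the other. For large $C$, Chebyshev's inequality shows that comparing $Z$ with $\theta/4$ succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dict}]
Merging points that belong to the same dictionary sets, we may assume that the domain is finite. List the sets by decreasing weight and apply Gram--Schmidt to their indicators in $L_2(p)$. This gives functions $\phi_P$, each zero or of unit norm. Let $K_0=\sum_Pw_P\,\phi_P\otimes\phi_P$, extended by zero outside the support of $p$. Then $\E_{x,y\sim p}K_0(x,y)^2\le N$ and $\E_{x\sim p}K_0(x,x)\le\sum_Pw_P$.

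Let $\Pi_t$ be the orthogonal projection onto the span of the indicators of weight at least $t$. Let $\zeta=gp$ be a signed measure on the support of $p$, and let $\cS$ be a disjoint subfamily, from which we drop null sets. The inequalities of Bessel and Cauchy--Schwarz give
\begin{equation}\label{eq:bessel}
\|\zeta\|_{K_0}^2=\int_0^\infty\|\Pi_tg\|^2\,dt\ \ge\ \sum_{P\in\cS}\frac{w_P\,\zeta(P)^2}{p(P)}\ \ge\ \frac{\big(\sum_{P\in\cS}|\zeta(P)|\big)^2}{\mathrm{price}(\cS)} .
\end{equation}

We use this construction after deleting all sets of weight below $\eta/240$. The deletion removes $p$-mass at most $\eta/4$ from any family of price at most $60$, and ensures that $\sum w_P\le240N/\eta$. Put $\Delta=960N/\eta^2$ and $\Gamma=\{x:p(x)>0,\ K_0(x,x)\le\Delta\}$. By Markov's inequality, $p(\Gamma^c)\le\eta/4$. Let $K$ equal $K_0$ on $\Gamma\times\Gamma$ and zero elsewhere.

In the rejection case, the surviving sets of $\cS$ satisfy $\sum(p-q)(P\cap\Gamma)\ge\eta/2$. Applying~\eqref{eq:bessel} to the restriction of $q-p$ to $\Gamma$ gives $\|q-p\|_K^2\ge\eta^2/240$. Lemma~\ref{lem:kernel} finishes the proof.
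\end{proof}

\section{Histograms and Disjoint Boxes}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hist}]
Run the algorithm with one change. Intersect each dictionary set $P$ with the unit cube and split it into halves $P',P''$ of equal volume, so that $p\ge\tau$ on $P'$ and $p\le\tau$ on $P''$ for some $\tau$. Give both halves the weight $w_P$. This doubles the size and preserves prices.

Suppose that $q$ is constant on $P$, and put $\delta'=(p-q)(P')$ and $\delta''=(p-q)(P'')$. Then $\int_P|p-\tau|=\delta'-\delta''$ and $\int_P|\tau-q|\le\int_P|p-\tau|+|\delta'+\delta''|$. Hence $\int_P|p-q|\le3(|\delta'|+|\delta''|)$.

Let $R_i$ be the boxes of $q$, and suppose that $\|p-q\|_1\ge\eps$. The families $\cS_{R_i^\circ}$ cover a set $U$ with $p(U^c)\le\eps/20$. So $\int_U|p-q|\ge\int_U(p-q)_+\ge0.45\eps$. The discrepancies of the halves therefore have absolute sum at least $0.15\eps$, and their signed sum is $p(U)-q(U)\ge-0.05\eps$. Thus the positive ones add up to at least $\eps/20$. Now apply~\eqref{eq:price} and Theorem~\ref{thm:dict}.
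\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:disj}]
Use the same grid and random dictionary as in the main algorithm. Take disjoint boxes $R_i$ with discrepancy at least $0.9\eps$. The set $\bigcup(R_i\setminus R_i^\circ)$ is covered by at most $2k$ slabs per axis, each the preimage of a slice, of total $p$-mass at most $\eps/(20d)$ per axis. Either the $R_i^\circ$ have discrepancy at least $\eps/2$, or the slabs of some axis have $q$-mass at least $0.35\eps/d$. In both cases, at most $2k$ disjoint grid boxes $R_i'$ have discrepancy at least $\eps'=0.3\eps/d$.

We reject if any of $O(1/\eps)$ samples falls in a $p$-null cell. So we may assume that these cells have $q$-mass at most $\eps'/2$. We define three matrices on the other cells, and extend them by zero.

Let $K_0$ be the matrix from Appendix~\ref{app:prim} for the whole dictionary. By~\eqref{eq:price} and~\eqref{eq:bessel}, with probability at least $0.9$ we have $\sum_i|\zeta(R_i')|\lesssim\|\zeta\|_{K_0}$ for all $\zeta$ on the non-null cells.

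Index the slices by $L=O(\log(k/\eps))$ bits, and put $K_1=kL^d\sum_Q1_Q\otimes1_Q$, where $Q$ ranges over dyadic boxes. Each grid box is a disjoint union of $O(L^d)$ dyadic boxes, so also $\sum_i|\zeta(R_i')|\lesssim\|\zeta\|_{K_1}$. Each cell lies in $O(L^d)$ dyadic boxes, so the diagonal of $K_1$ is $O(kL^{2d})$.

Let $K$ be the parallel sum~\cite{AD69} of $K_0$ and $K_1$, the PSD matrix defined by
\[
\|\zeta\|_K^2=\min_{\zeta_0+\zeta_1=\zeta}\big(\|\zeta_0\|_{K_0}^2+\|\zeta_1\|_{K_1}^2\big).
\]
By the triangle inequality, $\sum_i|\zeta(R_i')|\lesssim\|\zeta\|_K$, so $\|q-p\|_K=\Omega(\eps)$. Both $K_0-K$ and $K_1-K$ are PSD. Hence $\E_{x,y\sim p}K(x,y)^2\le N$ and the diagonal of $K$ is $O(kL^{2d})$. Lemma~\ref{lem:kernel} now uses $O(\sqrt N/\eps^2+\sqrt kL^d/\eps)$ samples, and $L^d\lesssim\log^dk+1/\eps$.
\end{proof}

\section{The Lower Bound}\label{app:lb}

We use the random checkerboards of~\cite{DKP19}. For $k<2^d$, the claim is the usual $\Omega(1/\eps^2)$ bound for a biased coin, obtained by cutting the cube in half. Otherwise, let $n=2^r$ be the largest power of two with $2^dn^2\le k$.

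Divide the cube into $n$ equal slabs. Independently in each slab, choose a uniformly random $j\in\mathbb Z_{\ge0}^d$ with $\sum j_i=r$. There are $\Lambda=\binom{r+d-1}{d-1}=\Theta(\log^{d-1}k)$ choices. Cut side $i$ of the slab into $2^{j_i}$ equal intervals. On each of the $n$ resulting cells, let $f$ be an independent random sign times the $\pm1$ checkerboard on the $2^d$ orthants of the cell.

Then $q=1+\eps f$ is a $k$-histogram at distance $\eps$ from the uniform distribution $p$ in each of $L_1$, $\Ak$ and $\Dk$. Checkerboards with different $j$ are orthogonal, since they are tensor Haar functions. Let $f'$ be an independent copy of $f$. For $s$ samples,
\[
1+\chi^2(\E q^{\otimes s}\,\|\,p^{\otimes s})=\E(1+\eps^2\langle f,f'\rangle)^s\le\E e^{s\eps^2\langle f,f'\rangle}
=\Big(1+\frac{\cosh(s\eps^2/n^2)^n-1}{\Lambda}\Big)^n\le\exp\frac{n(e^u-1)}{\Lambda},
\]
where $u=s^2\eps^4/(2n^3)$. Suppose that $s\le c_1n\sqrt\Lambda/\eps^2$ for a small constant $c_1$. Since $\Lambda\lesssim n$, we have $u\le c_1^2\Lambda/(2n)\le1$, and so $\chi^2\le e^{c_1^2}-1$. The total variation distance is then below $1/3$, and no tester succeeds. As $n=\Theta(\sqrt k)$, this proves the lower bounds in Theorems~\ref{thm:main}, \ref{thm:hist} and~\ref{thm:disj}.\qed

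\end{document}
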